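\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Exact stabilization thresholds for a network of dynamically coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peel and Jensen observed numerically that the Ito--Kaneko network of logistic maps with Hebbian connections can settle on the unstable fixed point of the map when the coupling is linear. We prove this for the full nonlinear, adaptive system and find the exact thresholds, for every plasticity rate between zero and one. Let $a$ be the logistic parameter and $c$ the coupling strength. If the self-connections are positive, however small, every orbit with positive initial states converges to the fixed point when $c\ge(a-3)/(a-1)$, and almost none does otherwise. No weight matrix can do better, and this range includes couplings at which the frozen all-to-all network is unstable. Without self-connections the large-size threshold is $(a-3)/(a-2)$, and it is attained on an open dense set of initial distributions. The other two coupling schemes almost never reach a stationary state at the fixed point. Contrary to an extrapolation from simulations, however, they do synchronize above a coupling strength that is independent of the system size.
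\end{abstract}

\maketitle

\section{Introduction}

The collective behavior of globally coupled maps \cite{Kaneko} can depend strongly on how the coupling is written down. Peel and Jensen \cite{PJ} showed this for the adaptive network of Ito and Kaneko \cite{IK02,IK03}, in which connections between similar nodes grow at the expense of the others. Of three natural coupling schemes, only one drove their simulations to a stationary state. It was also the only one for which the onset of coherence moved to weaker coupling as the network grew. They explained the first finding by a cancellation of signs in the linearized equations. From the second they extrapolated that the other two schemes cannot synchronize at infinite size.

For connections that are fixed in time, the linear stability of the stationary state is determined by the spectrum of the coupling matrix \cite{AFS,AK}. Jalan, Amritkar and Hu \cite{JAH} computed the threshold for fixed all-to-all coupling and gave a sufficient condition for global synchronization of that network. Master stability functions have since been extended to adaptive oscillator networks \cite{Berner}, but they too are local. Later work on the Ito--Kaneko model and its variants has been mainly numerical \cite{BJ,Delay,Hier}. The difficulty is that the weight matrix is an outcome of the transient, so one does not know in advance which spectrum to examine. We know of no earlier global convergence theorem for this model.

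Here we obtain such theorems, with exact thresholds, from two properties of the Hebbian rule. First, it is a multiplicative weights algorithm in which each node tries to predict its own state from the states of all nodes. A node is a perfect predictor of itself, and this bounds the total coupling input that it can ever receive. Second, the rule builds a positive semidefinite kernel, which keeps the spectrum away from the negative values that destabilize the fixed point. The potential function argument behind the first property is due to Littlestone and Warmuth \cite{LW} and Freund and Schapire \cite{FS}. Other borrowed tools are credited where they are used.

\section{Model Details}

There are $N\ge3$ nodes with states $x_n^i\in[0,1]$ and a row-stochastic weight matrix $W_n=(w_n^{ij})$. The local map is $f(x)=ax(1-x)$, with fixed point $\bar x=1-1/a$. Throughout, $3<a\le4$ and $0<c<1$. External coupling means
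\begin{equation}\label{ext}
x_{n+1}^i=(1-c)f(x_n^i)+c\sum_j w_n^{ij}h(x_n^j),
\end{equation}
with either $h(x)=x$ or $h(x)=f(x)$. The third system has internal coupling,
\begin{equation}\label{int}
x_{n+1}^i=f\Big[(1-c)x_n^i+c\sum_j w_n^{ij}x_n^j\Big].
\end{equation}
In all three, the weights are multiplied at each step by $1+\delta(1-2|x_n^i-x_n^j|)$ and each row is renormalized. We allow any plasticity $0<\delta<1$; Ref.~\cite{PJ} uses $\delta=0.1$. With $\kappa=2\delta/(1+\delta)\in(0,1)$, the rule reads
\begin{equation}\label{hebb}
w_{n+1}^{ij}=w_n^{ij}\,\frac{1-\kappa|x_n^i-x_n^j|}{1-\kappa m_n^i},
\qquad m_n^i=\sum_j w_n^{ij}|x_n^i-x_n^j| .
\end{equation}
Its solution is
\begin{equation}\label{sol}
w_n^{ij}=\frac{w_0^{ij}K_n^{ij}}{Z_n^i},\qquad
K_n^{ij}=\prod_{k<n}\big(1-\kappa|x_k^i-x_k^j|\big),\qquad
Z_n^i=\sum_j w_0^{ij}K_n^{ij}.
\end{equation}
The matrix $K_n$ is symmetric with unit diagonal, and its entries are nonincreasing in $n$.

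Ref.~\cite{PJ} does not specify the initial weights. Ito and Kaneko \cite{IK02} take $w_0^{ii}=0$ and $w_0^{ij}=1/(N-1)$ for $j\ne i$, which we call \emph{equal weights}. A zero diagonal stays zero. We therefore treat two phase spaces, $[0,1]^N\times\mathcal S$ and $[0,1]^N\times\mathcal S_0$, each with its own Lebesgue measure. Here $\mathcal S$ is the set of all stochastic matrices and $\mathcal S_0$ is the subset with zero diagonal. The \emph{stationary basin} $\mathcal B$ is the set of initial conditions for which $x_n\to\bar x\one$ and $W_n$ converges, where $\one=(1,\dots,1)$.

A synchronized network follows a one-dimensional map $F$. This is $F(x)=(1-c)f(x)+cx$ for $h(x)=x$, and $F=f$ in the other two systems. We write
\begin{equation}
b=(1-c)a,\qquad \beta=(1-c)(a-2),\qquad u_n=x_n-\bar x\one .
\end{equation}
For $h(x)=x$ the deviations obey, exactly,
\begin{equation}\label{dev}
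u_{n+1}^i=-\beta u_n^i-b\,(u_n^i)^2+c\,(W_nu_n)^i .
\end{equation}

\section{Results}

Three coupling strengths organize the results:
\begin{equation}
c_0=\frac{a-3}{a-1}\quad<\quad c_\infty=\frac{a-3}{a-2}\quad<\quad c_N=\frac{a-3}{a-2-1/(N-1)} .
\end{equation}
They solve $\beta-c=1$, $\beta=1$ and $\beta+c/(N-1)=1$, respectively. At $a=3.97$, the value used in Ref.~\cite{PJ}, we have $c_0\approx0.327$ and $c_\infty\approx0.492$.

When self-connections are present, every node eventually behaves as if the whole network were synchronized with it.

\begin{theorem}\label{T1}
In any of the three systems, suppose that $w_0^{ii}>0$ for all $i$. Then, for every initial state,
\begin{equation}\label{budget}
\sum_{n\ge0}\big|x_{n+1}^i-F(x_n^i)\big|\le ac\sum_{n\ge0}m_n^i\le\frac{ac}{\kappa}\ln\frac1{w_0^{ii}} .
\end{equation}
The weights converge. The limit $w_\infty^{ij}$ is positive if and only if $w_0^{ij}>0$ and $\sum_n|x_n^i-x_n^j|<\infty$.
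\end{theorem}

The summability condition is an equivalence relation, so the network always splits into synchronized clusters with no connections between them. Theorem~\ref{T1} leads to an all-or-nothing law for the stationary state.

\begin{theorem}\label{T2}
Consider the phase space $[0,1]^N\times\mathcal S$, for any $N$ and $\delta$.
\begin{enumerate}
\item[(i)] If $h(x)=x$ and $c\ge c_0$, then $\mathcal B$ contains every initial condition with all $x_0^i>0$ and all $w_0^{ii}>0$.
\item[(ii)] If $h(x)=x$ and $c<c_0$, then $\mathcal B$ has measure zero. In the other two systems it has measure zero for every $c$.
\end{enumerate}
\end{theorem}

Part (i) covers, for example, $w_0^{ij}=1/N$. If those weights were frozen, Eq.~\eqref{dev} would have the multiplier $-\beta$, and the fixed point would be unstable for all $c<c_\infty$. In the range $c_0\le c<c_\infty$, therefore, arbitrarily slow plasticity turns an unstable state into one that attracts every positive initial state.

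Removing the self-connections shifts the threshold. We describe an initial state by its empirical distribution, which gives mass $1/N$ to each $x_0^i$. Probability distributions on $[0,1]$ carry the topology of weak convergence.

\begin{theorem}\label{T3}
Consider the phase space $[0,1]^N\times\mathcal S_0$, for any $\delta$.
\begin{enumerate}
\item[(i)] If $h(x)=x$, then $\mathcal B$ has positive measure for $c>c_N$ and measure zero for $c<c_N$. In the other two systems it has measure zero for every $c$.
\item[(ii)] Let $h(x)=x$ and $c>c_\infty$. There is an open dense set $\mathcal U$ of distributions, containing all finitely supported distributions on $(0,1]$, with the following property. Each $\nu\in\mathcal U$ has a neighborhood $V$ and a size $N_0$ such that, for $N\ge N_0$, every initial condition with equal weights and empirical distribution in $V$ is an interior point of $\mathcal B$. Its orbit converges exponentially.
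\end{enumerate}
\end{theorem}

In particular, if the initial states are drawn independently from any $\nu\in\mathcal U$, the probability of reaching the stationary state tends to one as $N\to\infty$. The threshold is sharp: for $c\le c_\infty$, part (i) shows that $\mathcal B$ has no interior at any size. The number $c_N$ is the linear threshold of the frozen all-to-all network found in Ref.~\cite{JAH}. The new points are that no adapted matrix improves on it, and that adaptation from the states in part (ii), which may be far from the fixed point, does not spoil its large-size limit.

At stronger coupling no condition on the initial distribution is needed.

\begin{theorem}\label{T4}
Let $\delta\le0.1$ and $N\ge1000$, and start from equal weights. Suppose that $c\ge0.85$ for $h(x)=x$, that $c\ge0.94$ for $h(x)=f(x)$, or that $c\ge0.97$ for internal coupling. Then every initial state synchronizes exponentially, at a rate bounded below independently of $N$. For $h(x)=x$, every $x_0\in(0,1]^N$ converges to $\bar x\one$.
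\end{theorem}

\subsection{Decay of the Coupling}

\begin{proof}[Proof of Theorem~\ref{T1}]
Equations~\eqref{hebb} and \eqref{sol} give $Z_0^i=1$ and $Z_{n+1}^i=Z_n^i(1-\kappa m_n^i)$. Since $K_n^{ii}=1$, we also have $Z_n^i\ge w_0^{ii}$. Hence
\[
w_0^{ii}\le\prod_{k<n}(1-\kappa m_k^i)\le\exp\Big(-\kappa\sum_{k<n}m_k^i\Big)
\]
for every $n$, which is the second inequality in \eqref{budget}. Both $f$ and $h$ are $a$-Lipschitz on $[0,1]$, so Eq.~\eqref{ext} or \eqref{int} gives $|x_{n+1}^i-F(x_n^i)|\le ac\,m_n^i$. This is the first inequality.

Each $K_n^{ij}$ converges by monotonicity, and $Z_n^i$ stays above $w_0^{ii}$, so the weights converge. Because $\kappa<1$, the product $K_\infty^{ij}$ is positive exactly when $\sum_n|x_n^i-x_n^j|$ is finite.
\end{proof}

\subsection{Fixed Point Stability: Local Results}

Every pair $(\bar x\one,W)$ is stationary. The linearization of the node dynamics there is
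\begin{equation}
J(W)=\begin{cases}-\beta I+cW,& h(x)=x,\\ (2-a)\big[(1-c)I+cW\big],&\text{in the other two systems.}\end{cases}
\end{equation}
The weights supply neutral directions, and the Hebbian rule is not differentiable at these points. We therefore give the required form of the standard center-stable manifold argument \cite{Shub,Lee} in full.

\begin{lemma}\label{L1}
Fix either phase space.
\begin{enumerate}
\item[(a)] If $J(W_*)$ has spectral radius less than one, then $\mathcal B$ contains a neighborhood of $(\bar x\one,W_*)$.
\item[(b)] If $J(W)$ has spectral radius greater than one for every admissible $W$, then $\mathcal B$ has measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $(\bar x\one,W_*)$, write one time step as $u'=J(W_*)u+R(u,W)$ and $W'=W+Q(u,W)$. The remainder $R$ is a polynomial. It vanishes when $u=0$, and its derivative at $(0,W_*)$ is zero. By Eq.~\eqref{hebb},
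\[
Q^{ij}=\kappa w^{ij}\,\frac{m^i-|u^i-u^j|}{1-\kappa m^i}.
\]
So $Q$ vanishes when $u=0$, has a bounded Lipschitz constant in $u$, and has Lipschitz constant $O(|u|)$ in $W$.

(a) In a suitable norm, $|u'|\le\rho|u|$ with $\rho<1$, and $|W'-W|\le C|u|$, throughout a neighborhood. An orbit that starts close enough cannot leave this neighborhood, and it converges.

(b) Split $u=u^++u^-$, where $u^+$ lies in the sum $E^+$ of the generalized eigenspaces of $J(W_*)$ with eigenvalues outside the unit circle. Choose norms and constants $1<\lambda_-<\lambda_+$ such that $J(W_*)$ stretches $u^+$ by at least $\lambda_+$ and $u^-$ by at most $\lambda_-$. Use the norm $\max(|u^+|,|u^-|,\theta|W-W_*|)$. By taking first $\theta$ and then a closed neighborhood $U$ small enough, we can make the Lipschitz constant of $(R,Q)$ on $U$ less than $\varepsilon=(\lambda_+-\lambda_-)/2$.

Suppose that two orbits remain in $U$ and that the norm of their difference is attained by its $E^+$ component. In one step that component grows by a factor of at least $\lambda_+-\varepsilon>1$. The other components are at most $\lambda_-+\varepsilon=\lambda_+-\varepsilon$ times the old norm. The property therefore persists, and the orbits can stay in $U$ only if they coincide. Thus the closed set of points that never leave $U$ meets each translate of $E^+$ at most once. By Fubini's theorem it is null. Finitely many such neighborhoods cover all the points $(\bar x\one,W_*)$ with their interiors, and each orbit in $\mathcal B$ eventually stays in one of them.

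It remains to show that preimages of null sets are null. On each of the $N!$ regions where the order of the $x^i$ is fixed, the time step is a rational map. It suffices to show that its Jacobian determinant is not identically zero there, for then it is a local diffeomorphism off a null set. Evaluate the determinant at $x=s\one$, which lies in the closure of every region. At such a point $x'$ does not depend on $W$, and $W'=W$. The determinant is therefore
\[
\det\big[(1-c)f'(s)I+cW\big]\quad\text{for }h(x)=x,\qquad
f'(s)^N\det\big[(1-c)I+cW\big]\quad\text{otherwise.}
\]
The first is a nonzero polynomial in $s$. The second is nonzero for $s\ne1/2$ if we take $W$ to be a cyclic permutation when $c\ne1/2$, and the equal-weight matrix when $c=1/2$. The last choice uses $N\ge3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2}(ii) and \ref{T3}(i)]
The vector $\one$ is an eigenvector of every $J(W)$. Its eigenvalue is $c-\beta$ for $h(x)=x$, which is below $-1$ when $c<c_0$. In the other two systems it is $2-a<-1$. Lemma~\ref{L1}(b) applies in these cases.

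Now let $h(x)=x$ and $W\in\mathcal S_0$. Since $W$ has trace zero and has the eigenvalue $1$, some eigenvalue has real part at most $-1/(N-1)$. Then $J(W)$ has an eigenvalue with real part at most $-\beta-c/(N-1)$. This is below $-1$ when $c<c_N$, and Lemma~\ref{L1}(b) applies again. For $c>c_N$, the equal-weight matrix gives the eigenvalues $c-\beta$ and $-\beta-c/(N-1)$. Both lie in $(-1,1)$, so Lemma~\ref{L1}(a) applies.
\end{proof}

\subsection{Fixed Point Stability: Global Results}

Theorem~\ref{T1} reduces the network to a one-dimensional map with vanishing errors. We handle that map with a Lyapunov function related to Cull's method of enveloping by a fractional linear involution \cite{Cull}.

\begin{lemma}\label{L2}
Let $-1<\gamma\le1$, let $G(t)=-\gamma t-t^2$, and let $\mathcal T$ be a compact subset of $(-1-\gamma,1)$. Consider any family of sequences in $\mathcal T$ satisfying $|t_{n+1}-G(t_n)|\le\varepsilon_n$, where $\varepsilon_n\to0$. Then $\sup|t_n|\to0$, the supremum being over the family. If $\gamma<1$ and $\sum_n\varepsilon_n<\infty$, then $\sum_n\sup|t_n|<\infty$.
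\end{lemma}

\begin{proof}
Put $\Phi(t)=t^2/(1-t)$. Direct expansion gives
\begin{equation}\label{lyap}
\Phi(t)-\Phi(G(t))=\Phi(t)\,\frac{(t+1+\gamma)\,\big[t^2+(1-\gamma)(1-t)\big]}{1+\gamma t+t^2},
\end{equation}
which is positive for every nonzero $t\in\mathcal T$.

Let $\Omega\subset\mathcal T$ be the compact set of all limits of values $t_{n_k}$ with $n_k\to\infty$, where the member of the family may vary with $k$. Passing to a convergent subsequence of the values $t_{n_k-1}$ shows that $\Omega\subset G(\Omega)$. The maximum of $\Phi$ on $\Omega$ is therefore attained at $G(t)$ for some $t\in\Omega$. By Eq.~\eqref{lyap}, $t=0$. So the maximum is zero and $\Omega=\{0\}$.

If $\gamma<1$, then for large $n$ we have $\sup|t_{n+1}|\le\frac12(1+|\gamma|)\sup|t_n|+\varepsilon_n$. Summing gives the last claim.
\end{proof}

\begin{lemma}\label{L3}
Let $h(x)=x$ and $c\ge c_0$. Suppose that all $x_0^i>0$ and that $m_n^i\to0$ for every $i$. Then $x_n\to\bar x\one$. If $c>c_0$ and $\sum_n m_n^i<\infty$ for every $i$, then $\sum_n|u_n^i|<\infty$ for every $i$.
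\end{lemma}

\begin{proof}
In the coordinate $t=b(x-\bar x)$, the map $F$ becomes $G$ with $\gamma=\beta-c\in(-1,1]$. Since $b\bar x=1+\gamma$, the interval $(0,1]$ becomes $(-1-\gamma,1-c]$.

Take any $0<\eta<\min(\bar x,c)$. By concavity, $F\ge\min(F(\eta),F(1))>\eta$ on $[\eta,1]$. The errors $x_{n+1}^i-F(x_n^i)$ tend to zero, so a node that visits $[\eta,1]$ late enough stays there. Each node therefore either tends to $0$ or, by Lemma~\ref{L2}, tends to $\bar x$.

To exclude the first possibility, let $s_n=\min_jx_n^j$. This is positive because $s_{n+1}\ge cs_n$. Suppose that some node tends to $0$, so that $s_n\to0$. For large $n$, the minimum $s_{n+1}$ is attained at one of the nodes $i$ that tend to $0$. Then
\[
s_{n+1}=x_{n+1}^i\ge\big[b(1-x_n^i)+c\big]s_n\ge s_n
\]
for large $n$, since $b+c>1$. This is a contradiction. Summability follows from the last part of Lemma~\ref{L2}.
\end{proof}

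Theorem~\ref{T1} and Lemma~\ref{L3} together prove Theorem~\ref{T2}(i). Neither uses the assumption $N\ge3$.

\subsection{Fixed Point Stability: Large Networks}

We now take $h(x)=x$ and start from equal weights. By Eq.~\eqref{sol},
\begin{equation}\label{WD}
W_n=D_n^{-1}(K_n-I),
\end{equation}
where $D_n$ is diagonal with entries $D_n^i=\sum_{j\ne i}K_n^{ij}$. A general matrix in $\mathcal S_0$ can have the eigenvalue $-1$, which destabilizes the fixed point for every $c$. The Hebbian rule excludes this as long as the $D_n^i$ are large.

\begin{lemma}\label{L4}
The matrix $W_n$ is self-adjoint for the norm $\|v\|_n^2=N^{-2}\sum_iD_n^i(v^i)^2$. Its spectrum lies in $[-1/\min_iD_n^i,\,1]$.
\end{lemma}

\begin{proof}
Let $\chi_s(x)$ equal $1$ if $x>s$ and $0$ otherwise. For $x,y\in[0,1]$,
\[
1-\kappa|x-y|=1-\kappa+\kappa\int_0^1\big[\chi_s(x)\chi_s(y)+(1-\chi_s(x))(1-\chi_s(y))\big]\,ds .
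\]
Each factor in $K_n$ is therefore a positive semidefinite matrix. By the Schur product theorem \cite{HJ}, entrywise products of such matrices are positive semidefinite, so $K_n$ is too.

The matrix $D_nW_n=K_n-I$ is symmetric, which gives self-adjointness. The inequality $v^{\mathsf T}(K_n-I)v\ge-\sum_i(v^i)^2$ gives the lower bound on the spectrum. The upper bound holds because $W_n$ is stochastic.
\end{proof}

The next lemma gives a trapping region whose size does not shrink with $N$.

\begin{lemma}\label{L5}
Let $c>c_\infty$ and $z>0$. There are $\eta>0$ and $N_0$ with the following property. Suppose that $N\ge N_0$ and that, at some time $T$, we have $|u_T^i|\le\eta$ and $D_T^i\ge zN$ for all $i$. Then the orbit converges exponentially, and its initial condition is an interior point of $\mathcal B$.
\end{lemma}

\begin{proof}
Since $\beta<1$, we can choose $\eta_1>0$ and $N_0$ such that
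\[
\rho:=\max(\beta,c-\beta)+b\eta_1+\frac{2c}{zN_0}<1 .
\]
Put $A=(2/z)^{3/2}$ and $S=(1-\rho)^{-1}+A(1-\rho)^{-2}$. Choose $\eta$ with $\eta S\le\min(\eta_1,1/4)$. Writing $M_k=\max_i|u_k^i|$, we prove by induction that
\begin{equation}\label{boot}
M_k\le\eta_1\quad\text{and}\quad\min_iD_k^i\ge zN/2\qquad\text{for all }k\ge T .
\end{equation}

This holds at $k=T$. Assume that it holds for $T\le k\le n$. For these $k$, Eq.~\eqref{dev} and Lemma~\ref{L4} give $\|u_{k+1}\|_k\le\rho\|u_k\|_k$. The $D_k^i$ do not increase with $k$, so $\|u_{k+1}\|_{k+1}\le\|u_{k+1}\|_k$. As $\|u_T\|_T\le\eta$, we obtain $\|u_k\|_k\le\eta\rho^{k-T}$.

Because $K_k^{ij}\le1$, the Cauchy--Schwarz inequality turns this into a bound at each node:
\[
|(W_ku_k)^i|\le\frac{2}{zN}\sum_j|u_k^j|\le\frac2z\Big[\frac1N\sum_j(u_k^j)^2\Big]^{1/2}\le A\|u_k\|_k .
\]
Equation~\eqref{dev} now gives $M_{k+1}\le\rho M_k+A\eta\rho^{k-T}$. Therefore
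\[
M_{T+l}\le\eta\big(\rho^l+Al\rho^{l-1}\big)\qquad\text{for }T+l\le n+1 .
\]
These bounds sum to at most $\eta S$. Hence $M_{n+1}\le\eta_1$, and
\[
D_{n+1}^i\ge D_T^i\prod_{k=T}^n(1-2\kappa M_k)\ge D_T^i(1-2\eta S)\ge zN/2 .
\]
This proves \eqref{boot} and the exponential decay of $u_n$.

By Eqs.~\eqref{hebb} and \eqref{WD}, $W_n$ converges exponentially to a matrix $W_\infty$. By Lemma~\ref{L4}, $J(W_\infty)$ has spectral radius at most $\rho$. Lemma~\ref{L1}(a) and the continuity of the time step then place the initial condition in the interior of $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
The idea is that a large group of nearby nodes acts like a single node with a self-connection.

\emph{Step 1: the infinite network.} For a distribution $\nu$ and all $\xi,\zeta\in[0,1]$, define $X_0(\xi)=\xi$ and
\begin{align*}
K_n(\xi,\zeta)&=\prod_{k<n}\big(1-\kappa|X_k(\xi)-X_k(\zeta)|\big),\qquad
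Z_n(\xi)=\int K_n(\xi,\zeta)\,d\nu(\zeta),\\
X_{n+1}(\xi)&=(1-c)f(X_n(\xi))+\frac{c}{Z_n(\xi)}\int K_n(\xi,\zeta)X_n(\zeta)\,d\nu(\zeta).
\end{align*}
These functions are continuous, $X_n$ takes values in $[0,1]$, and $Z_n\ge(1-\kappa)^n$.

Take any sequence of networks with $N\to\infty$ whose empirical distributions converge to $\nu$. We claim that, for each fixed $n$,
\begin{equation}\label{mf}
\max_i|x_n^i-X_n(x_0^i)|\to0,\qquad\max_i\big|D_n^i/N-Z_n(x_0^i)\big|\to0 .
\end{equation}
Suppose that the first limit holds up to time $n$, as it does for $n=0$. Then $K_n^{ij}-K_n(x_0^i,x_0^j)\to0$ uniformly. The integrands above form bounded equicontinuous families indexed by $\xi$, so their integrals against the empirical distribution converge uniformly in $\xi$. Omitting the term $j=i$ changes each normalized sum by at most $1/N$. This gives the second limit at time $n$ and the first at time $n+1$.

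\emph{Step 2: finitely many atoms.} Let $\nu$ have atoms $\xi_1,\dots,\xi_q\in(0,1]$ with masses $p_1,\dots,p_q>0$. The values $X_n(\xi_k)$ evolve exactly as a network of $q$ nodes with $w_0^{kl}=p_l$, whose self-connections are positive. Since $c>c_\infty>c_0$, Theorem~\ref{T1} and Lemma~\ref{L3} show that $e_n=\max_k|X_n(\xi_k)-\bar x|$ is summable.

For an arbitrary $\xi\in[0,1]$, the sequence $t_n=b(X_n(\xi)-\bar x)$ satisfies
\[
|t_{n+1}+\beta t_n+t_n^2|\le bc\,e_n,\qquad t_n\in[-1-\beta+c,\,1-c].
\]
Lemma~\ref{L2} with $\gamma=\beta<1$ shows that $U_n=\sup_\xi|X_n(\xi)-\bar x|$ is summable. Consequently, for all $n$ and $\xi$,
\[
Z_n(\xi)\ge\prod_{k\ge0}\big[1-\kappa\min(1,2U_k)\big]=:2z>0 .
\]

\emph{Step 3: trapping.} Take $\eta$ from Lemma~\ref{L5} for this $z$, and choose $T$ with $U_T\le\eta/2$. By Eq.~\eqref{mf}, there is an open neighborhood $V_\nu$ of $\nu$ such that every sufficiently large network with empirical distribution in $V_\nu$ satisfies the hypotheses of Lemma~\ref{L5} at time $T$. Otherwise we could select a sequence of networks violating Eq.~\eqref{mf}.

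Let $\mathcal U$ be the union of the sets $V_\nu$. It is open, and it is dense because the finitely supported distributions on $(0,1]$ are dense.
\end{proof}

\subsection{Phase Boundaries}

With self-connections and $h(x)=x$, global coherence is lost exactly at $c_0$. It holds for $c\ge c_0$ by Theorem~\ref{T2}. To see that it fails just below $c_0$, note that $F$ is a rescaled logistic map with parameter $r=a-c(a-1)$. It has an attracting cycle of period two when $3<r<1+\sqrt6$. Choose disjoint closed intervals around the two points of the cycle, each mapped by $F$ into the interior of the other. The self-weight $w_n^{ii}=w_0^{ii}/Z_n^i$ never decreases, so $|x_{n+1}^i-F(x_n^i)|\le c(1-w_0^{ii})$ for all $n$. If the initial self-weights are close to one, each node alternates between the intervals forever, in the phase in which it started. Every division of the nodes into two antiphase groups therefore persists on an open set of initial conditions.

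Without self-connections, the boundary $c_N$ of the stationary basin decreases with size, with $c_N-c_\infty$ of order $1/N$. At $a=3.97$ it is about $0.522$ for $N=10$ and $0.495$ for $N=100$. This is the direction of the trend reported in Ref.~\cite{PJ}. For the other two systems that paper found the opposite trend. Theorem~\ref{T4} shows that this drift stops short of $c=1$. Its proof bounds the ergodicity coefficient \cite{Seneta} of the weights along the orbit.

\begin{proof}[Proof of Theorem~\ref{T4}]
Write $\osc v=\max_iv^i-\min_iv^i$. Put $\Delta_n=\osc x_n$ and $P_n=\prod_{k<n}(1-\kappa\Delta_k)$, so that $P_n\le K_n^{ij}\le1$. We first show that, for every vector $v$,
\begin{equation}\label{dob}
\osc(W_nv)\le\tau_n\osc v,\qquad\tau_n=\frac{1-P_n}{1+P_n}+\frac{2}{NP_n}.
\end{equation}
We may assume that $\min_iv^i=0$ and $\max_iv^i=1$. Let $p$ be the mean of $v$, write $P=P_n$, and put $y^i=\sum_jK_n^{ij}v^j/\sum_jK_n^{ij}$, with the diagonal included. Then
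\[
\frac{Pp}{Pp+1-p}\le y^i\le\frac{p}{p+P(1-p)} .
\]
The product of the two denominators is at least $p(1-p)(1+P)^2$, so the two bounds differ by at most $(1-P)/(1+P)$. Removing the diagonal changes $y^i$ by at most $1/(1+D_n^i)\le1/(NP)$. This proves Eq.~\eqref{dob}.

We have $\tau_0\le0.002$, and $\tau_n<1/6$ whenever $P_n\ge0.72$. The map $f$ is $4$-Lipschitz with values in $[0,1]$. Hence $\Delta_1\le d$, and $\Delta_{n+1}\le q\Delta_n$ whenever $P_n\ge0.72$, with the following constants:
\[
\begin{array}{l|l|l}
\text{system}&d&q\\ \hline
h(x)=x,\ c\ge0.85&1-c+0.002\le0.152&4(1-c)+c/6\le0.742\\
h(x)=f(x),\ c\ge0.94&1-c+0.002\le0.062&4(1-c+c/6)\le0.867\\
\text{internal},\ c\ge0.97&4(1-c+0.002)\le0.128&4(1-c+c/6)\le0.767
\end{array}
\]
In each case $d/(1-q)<0.6$.

Since $\kappa\le2/11$, we have $P_1\ge9/11$. Suppose that $P_k\ge0.72$ for all $k\le n$. Then $\Delta_k\le dq^{k-1}$ for $1\le k\le n+1$, and
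\[
P_{n+1}\ge\frac9{11}\Big(1-\frac2{11}\times0.6\Big)>0.72 .
\]
By induction, $\Delta_n\le dq^{n-1}$ for all $n\ge1$. For $h(x)=x$, convergence to $\bar x\one$ follows from Lemma~\ref{L3}, because $m_n^i\le\Delta_n$.
\end{proof}

\section{Conclusions}

The stationary state observed by Peel and Jensen has exact thresholds in the adaptive network, and they do not depend on the plasticity rate. They do depend on a further microscopic detail, the diagonal of the weight matrix. With any positive self-connections, the coupling $h(x)=x$ gives global convergence down to $c=(a-3)/(a-1)$, the best value that any weight matrix allows. Without them, the large-size threshold is $(a-3)/(a-2)$. The other two schemes almost never reach the stationary state, but they synchronize at arbitrarily large size when the coupling is strong enough.

One gap remains for the network without self-connections. Theorem~\ref{T3} reaches the exact threshold on an open dense set of initial distributions, whereas Theorem~\ref{T4} covers all positive initial states but only at strong coupling, with constants that we have not optimized. At $\delta=0.1$ and $c_\infty<c<0.85$, we have not shown that the uniform distribution belongs to the good set, although that set contains smooth densities arbitrarily close to it in the weak topology. Our results also do not address the anti-Hebbian rule or the riddled basins suggested in Ref.~\cite{PJ}.

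\end{document}
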